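\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\myparagraph}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\con}[2]{#1\langle #2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{UFO Trees Without Frontiers:\\
A Short Proof of the Batch-Dynamic Update Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic tree data structure represents a forest whose edges are inserted and
deleted over time. The UFO trees of De Man, Sharma, Gowda, and Dhulipala do this
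for forests of arbitrary degree by maintaining a hierarchy of contractions. On
$n$ vertices and diameter $D$, one update takes $O(\min\{\log n,D\})$ time, and
a batch of $k$ updates takes $O(\min\{k\log(1+n/k),kD\})$ expected work and
$O(\log n\log k)$ depth with high probability. The known proof follows each
change as it spreads through the hierarchy, and bounds by case analysis the
number of places from which it can spread further.

We give a short proof of these bounds that has no such step. We overlay the old
and new hierarchies by contracting every edge that either of them has
contracted. The overlay contracts only edges that the UFO rules permit, so each
of its clusters has at most two boundary vertices. The two hierarchies agree
outside the at most $2k$ overlay clusters that contain an endpoint of an update.
One recurrence then shows that $O(k)$ edges are affected at each level.
\end{abstract}

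\section{Introduction}

In the \emph{dynamic trees problem} of Sleator and Tarjan~\cite{ST83}, a forest
changes by edge insertions and deletions, and we must answer queries about its
components, paths, or subtrees. Many solutions store the rounds of a tree
contraction~\cite{MR85} and repair them after each update. Examples are
\emph{topology trees}~\cite{Fre85,Fre97}, \emph{rake-compress (RC)
trees}~\cite{ABHVW04,AABDW20,AB24}, and contraction-based \emph{top
trees}~\cite{AHLT05,Wer06}. \emph{UFO trees}~\cite{UFO} are a recent member of
this family. They accept vertices of any degree, process batches in parallel,
and become faster when the diameter is small. Batch-parallel link-cut trees have
since achieved lower depth~\cite{DD26}, but they are built from dynamic
sequences and do not maintain a contraction.

The hard part of analyzing a contraction-based structure is to show that a
repair stays small. The changed region shrinks by a constant factor in each
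round, but it also grows along its boundary, so the boundary must be controlled.
Table~\ref{tab:analyses} shows how this has been done. Acar et
al.~\cite{AABDW20} and Anderson and Blelloch~\cite{AB24} treat forests of
bounded degree. They list the ways in which a change can spread, assign each
affected vertex to an origin, and prove that the component of each origin has at
most two \emph{frontier} vertices. De Man et al.~\cite[Appendix~B]{UFO} adapt
this method first to topology trees and then to UFO trees. They count deleted
clusters separately and deduce the batch bound from the bound for one update.
This takes more than a dozen lemmas, and the frontier lemma splits into cases
according to the number of frontier clusters, their degrees, and how they became
affected. We ask: \emph{can the boundary be controlled without following how the
changes spread?}

\begin{table}[ht]
\centering\small
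\caption{Analyses of updates to a tree contraction.}
\label{tab:analyses}
\smallskip
\begin{tabular}{|l|l|ccc|l|}
\hline
Analysis & Structure & Any degree & Batches & Diameter & Method\\
\hline
Werneck~\cite{Wer06} & Top tree & $\checkmark$ & & & Euler tours\\
Acar et al.~\cite{AABDW20} & RC tree & & $\checkmark$ & & Frontiers\\
Anderson, Blelloch~\cite{AB24} & RC tree & & $\checkmark$ & & Frontiers\\
De Man et al.~\cite{UFO} & UFO tree & $\checkmark$ & $\checkmark$ & $\checkmark$ & Frontiers\\
This paper & UFO tree & $\checkmark$ & $\checkmark$ & $\checkmark$ & Overlay\\
\hline
\end{tabular}
\end{table}

We show that it can. This gives a short proof of the main result of~\cite{UFO},
namely the sequential and batch update bounds (Theorems~4.3 and~5.2 there),
together with the height and space bounds on which they rest.

\myparagraph{The Overlay}
A cluster of a UFO tree has at most two boundary vertices. This is a static
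fact, and its proof uses only the kind of edge that may be contracted. Now take
the forest of edges that the batch does not touch, and at level $i$ contract
every edge that the old \emph{or} the new UFO tree has contracted by then. An
edge that may be contracted in one of the two trees may also be contracted in
this overlay. Hence the static fact applies to the overlay as well. A batch has
at most $2k$ endpoints, so the overlay clusters containing them have at most
$4k$ boundary vertices, at every level. This observation replaces the origins,
the affected components, and the frontier lemma.

\myparagraph{Ideas from Earlier Work}
Repairing a maximal clustering level by level goes back to
Frederickson~\cite{Fre85,Fre97}. The rule of keeping the undisturbed merges and
extending them greedily appears in~\cite{Wer06,AB24}. The factor $5/6$, the
recurrence that balances shrinking against growth, and the summation that gives
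$k\log(1+n/k)$ are all used in~\cite{AB24,UFO}. Clusters with two boundary
vertices are the basis of top trees~\cite{AHLT05}, and the query algorithms
of~\cite{UFO} use the fact that a high degree cluster has only one. Naming a
cluster after one of its vertices comes from RC trees. To our knowledge, the
overlay argument is new. We prove everything that we use except standard
parallel primitives.

\myparagraph{Our Contributions}
\begin{enumerate}[label=(\arabic*),topsep=2pt,itemsep=0pt]
\item A direct proof that a batch of $k$ insertions and deletions affects at
most $100k$ edges per level. It counts the old and the new tree together, and it
does not pass through topology trees or single updates.
\item One update procedure that meets both the sequential and the parallel
bound. It maintains exactly the trees defined in~\cite{UFO}, but edits them in
place instead of deleting ancestors. It needs no hash tables for neighbors or
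children, so the sequential bound is deterministic and worst-case. The diameter
may be measured either before or after the batch.
\end{enumerate}

\section{Preliminaries}

\myparagraph{Parallel Model}
As in~\cite{UFO}, we use the binary-forking model~\cite{BFGS20}. \defn{Work}
counts all instructions, and \defn{depth} counts those on a longest chain of
dependences. A bound $O(f)$ holds \defn{whp} in $m$ if, for every $c\ge1$, the
bound $O(cf)$ fails with probability at most $m^{-c}$. Unless we say otherwise,
$m=n$. Inside $O(\cdot)$, the quantities $\log k$ and $D$ are taken to be at
least $1$.

\myparagraph{Parallel Primitives}
\emph{Semisort} groups the items of an array by key, and so also removes
duplicates. \emph{List ranking}, done by list contraction, tells each item in a
collection of linked lists its position and the first item of its list. On $m$
items, these operations, as well as map and filter, take $O(m)$ expected work
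and $O(\log m)$ depth whp in $m$~\cite{GSSB15,BFGS20}.

\myparagraph{Contractions}
For a forest $F=(V,E)$ and $L\subseteq E$, let $\con FL$ be the forest obtained
by contracting all edges outside $L$. Its edge set is $L$. Its vertices, called
\defn{clusters}, are the vertex sets of the components of $F-L$. The edges at a
cluster are exactly the edges of $F$ that leave it, and their endpoints inside
the cluster are its \defn{boundary vertices}. A \defn{leaf} has degree $1$, and a
\defn{hub} has degree at least $3$. We call $\con FL$ \defn{centered} if every
hub has a single boundary vertex, its \defn{center}. In that case every cluster
has at most two boundary vertices. The \defn{diameter} of a forest is the largest
number of edges on a path.

\section{UFO Trees Revisited}

\subsection{UFO Tree Definition}

One round of UFO contraction merges every hub with all of its neighboring
leaves, and merges the other clusters of degree $1$ or $2$ along a maximal
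matching~\cite{UFO}. We restate this in terms of edges.

\begin{definition}
An edge is \defn{eligible} if one of its ends is a leaf or neither end is a hub.
Two edges \defn{conflict} if they meet at a cluster of degree $2$. A \defn{merge
set} is an inclusion-maximal conflict-free set of eligible edges.
\end{definition}

An edge between a hub and a leaf has no conflicts, so it lies in every merge
set. The other eligible edges conflict exactly when they meet. Merge sets are
therefore the same as rounds of UFO contraction. By maximality, an eligible edge
outside a merge set conflicts with an edge inside it.

A \defn{UFO tree} of $F=(V,E)$ is given by
\[
E_0=E,\qquad F_i=\con F{E_i},\qquad E_{i+1}=E_i\setminus M_i\qquad(i\ge0),
\]
where $M_i$ is any merge set of $F_i$. The \defn{parent} of a cluster of $F_i$ is
the cluster of $F_{i+1}$ containing it. The \defn{height} is the least $i$ with
$E_i=\emptyset$.

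Each cluster has one of its vertices as its \defn{name}. At level $0$, the
cluster $\{v\}$ is named $v$. A higher cluster takes the name of its hub child
if it has one, and otherwise the smallest name of a child. The child that
supplies the name is the \defn{leader} of all the children.

\subsection{UFO Tree Representation}

We store a \defn{node} for each cluster at each level, except that a cluster of
degree $0$ is stored only at its first level, where it is a root. A node records
its name, degree, and parent, and has doubly linked lists of its children and
its half-edges. Here each edge $uv\in E_i$ gives two \defn{half-edges} $(u,v)$
and $(v,u)$, and the level $i$ node containing $u$ is the \defn{holder} of
$(u,v)$. The list cell of a half-edge points to its holder, to its reverse, and
to its copies at levels $i\pm1$ where these exist. It also has a bit that tells
whether the edge is in $M_i$.

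Each round removes a sixth of the edges and shortens every long path at both
ends. This gives the following theorem, which we prove in
Appendix~\ref{app:height}.

\begin{theorem}\label{thm:height}
In a UFO tree of a forest with $n$ vertices and diameter $D$, we have
$|E_{i+1}|\le\frac56|E_i|$ for all $i$. The tree has $O(n)$ nodes and uses
$O(n)$ space. Its height is $O(\log n)$ and at most $\lceil D/2\rceil+1$.
\end{theorem}

Theorem~4.2 of~\cite{UFO} states the last bound without the $+1$. The extra
round can occur: on a path with four vertices the middle edge alone is a merge
set, and two more rounds follow. This does not change any asymptotic bound.

\section{UFO Tree Updates}\label{sec:updates}

A batch of $k\ge1$ updates turns $F=(V,E)$ into a forest $F'=(V,E')$ with
$|E\sd E'|=k$. It may mix insertions and deletions. We start from an arbitrary
UFO tree of $F$, and we use primes for the UFO tree of $F'$ that we build.

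\subsection{The Update Rule}

Suppose that $M'_0,\dots,M'_{i-1}$ have been chosen, so that $F'_i$ and its
names are known.

\begin{definition}
An edge of $E_i\cap E'_i$ is \defn{unaffected} at level $i$ if, for each of its
two endpoints, the clusters of $F_i$ and $F'_i$ containing that endpoint have
the same name, and either are both hubs or hold the same half-edges. The other
edges of $E_i\cup E'_i$ are \defn{affected} and form the set $A_i$.
\end{definition}

An unaffected edge has the same eligibility and the same conflicts in $F_i$ and
$F'_i$. Hence $M_i\setminus A_i$ is a conflict-free set of eligible edges of
$F'_i$. We extend it in any way to a merge set $M'_i$. The whole update rule is
thus
\begin{equation}\label{eq:rule}
M_i\setminus A_i\subseteq M'_i\qquad\text{for every } i.
\end{equation}

\subsection{The Overlay}

To count affected edges we use a third hierarchy, which the algorithm never
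builds. Let
\[
G=(V,E\cap E'),\qquad L_i=E_i\cap E'_i,\qquad Q_i=\con G{L_i}.
\]
We call $Q_i$ the \defn{overlay} at level $i$, and we call its clusters
\defn{blocks}. Note that $Q_0=G$, and that $Q_{i+1}$ arises from $Q_i$ by
contracting $L_i\cap(M_i\cup M'_i)$. A block is \defn{marked} if it contains an
endpoint of an updated edge. At most $2k$ blocks are marked at any level.

The overlay has two properties. First, it is centered, so the marked blocks have
at most $4k$ boundary vertices in total. Second, under rule~\eqref{eq:rule},
every unmarked block is a cluster of both trees. We prove both in
Appendix~\ref{app:affected} and deduce the following theorem.

\begin{theorem}\label{thm:affected}
If the new UFO tree satisfies~\eqref{eq:rule}, then $|E_i\sd E'_i|\le96k$ and
$|A_i|\le100k$ at every level $i$.
\end{theorem}

\section{Parallel Batch-Dynamic UFO Trees}\label{sec:parallel}

Algorithm~\ref{alg:update} carries out rule~\eqref{eq:rule} in place. An old and
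a new node with the same level and name use the same record. In particular, a
node that remains a hub keeps its parent, and we never scan its lists.

The input to level $i$ is the set $\Delta_i$ of half-edges whose holder at that
level changes, including those that appear or disappear. Each comes with its
cell and its new holder, if any. For an edge set $S$, let $N(S)$ consist of $S$
and all edges that conflict in $F'_i$ with an edge of $S$. Then $|N(S)|\le3|S|$.
Each step remembers the values it overwrites, and discarded records are freed
when the update ends.

\begin{algorithm}[ht]
\small
\caption{\textsc{BatchUpdate}}\label{alg:update}
$\Delta_0\gets$ the half-edges of the updated edges, \ $i\gets0$\label{l:init}\;
\While{$\Delta_i\ne\emptyset$}{
  Move the half-edges of $\Delta_i$ to their new holders, and collect
  $A_i$.\label{l:move}\;
  Clear the bits of $A_i$. Add eligible edges of $N(A_i)$, creating no conflict,
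  until none can be added. The result is $M'_i$.\label{l:merge}\;
  Recompute the parents of the old and new end nodes of the edges in
  $N(A_i)$.\label{l:parent}\;
  $\Delta_{i+1}\gets$ the half-edges of $N(N(A_i))$ whose holder at level $i+1$
  changes\label{l:next}\;
  $i\gets i+1$\;
}
\end{algorithm}

\myparagraph{Locating Edges (line~\ref{l:init})}
An inserted edge gets new cells. For a deleted edge $uv$, we climb from $u$ and
$v$ until the two nodes have the same parent. This happens at the level $j$ with
$uv\in M_j$. One of the two nodes is not a hub, so we find the edge in its list
in constant time and follow its copies down to level $0$.

\myparagraph{Updating Lists (line~\ref{l:move})}
The cells to be removed form runs in their lists. By list ranking on these
cells, the last cell of each run learns the first and splices the run out. We
then semisort the cells to be inserted by holder, chain each group, and attach
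it to its list. Degrees are updated by grouping and counting in the same way.
The set $A_i$ consists of the edges with a half-edge in $\Delta_i$, and the
edges at nodes whose list changed and which are not hubs both before and after.
Between the removals and the insertions such a node holds at most two
half-edges, and we read them at that moment.

\myparagraph{Reclustering (line~\ref{l:merge})}
We select the edges of $N(A_i)$ that are eligible in $F'_i$ and that neither lie
in $M_i\setminus A_i$ nor conflict with an edge of it. Conflicts link the
selected edges into paths. The half-edges of each path form two lists, one for
each direction. We rank both, keep the list with the lexicographically smaller
first half-edge, and add its first, third, fifth edge, and so on.

\myparagraph{Passing Changes Upward (lines~\ref{l:parent}--\ref{l:next})}
A node of positive degree finds its leader in constant time. A hub leads itself,
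and any other node inspects its at most two edges and their far ends. A node
that becomes its own leader creates a parent, and one that ceases to be its own
leader discards its parent. Then each node being processed copies the parent
pointer of its leader, or clears its pointer if it has no edges. Child lists are
updated as in line~\ref{l:move}. Finally, a half-edge of $E'_i\setminus M'_i$ is
held at level $i+1$ by the parent of its holder, and all other half-edges are
absent there. Comparing this with the old copy decides membership in
$\Delta_{i+1}$. We allocate a copy if a new one is needed.

\myparagraph{Analysis}
In Appendix~\ref{app:cost} we check that these local steps miss nothing, and we
sum their costs using Theorem~\ref{thm:affected}. The result is the main
theorem.

\begin{theorem}\label{thm:main}
Let the input forest have $n$ vertices, and let $D$ be its diameter, measured
either before or after the update. A UFO tree can be updated after one edge
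insertion or deletion in $O(\min\{\log n,D\})$ worst-case time. It can be
updated after a batch of $k$ insertions and deletions in
$O(\min\{k\log(1+n/k),\,kD\})$ expected work and $O(\log n\log k)$ depth whp.
\end{theorem}

\section{Conclusion}

The region of a UFO tree that an update changes has a small boundary for the
same reason that a single cluster does: it is made of pieces formed by
contracting eligible edges. With this observation, the update bounds follow from
the same counting lemma as the height bound. It would be interesting to know
whether an overlay also shortens the analysis of RC trees, whose rounds remove
vertices instead of contracting edges.

\appendix
\section{Detailed Analysis}

\subsection{Proof of Theorem~\ref{thm:height}}\label{app:height}

We state the counting lemma for an arbitrary set of edges, so that it serves for
both the height and the updates.

\begin{lemma}\label{lem:shrink}
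Let $R\subseteq E_i$. Call a cluster of $F_i$ \emph{shared} if it has an edge in
$R$ and an edge outside $R$, and let $b$ be the number of shared clusters. Then
$|R\setminus M_i|\le\frac56|R|+b$.
\end{lemma}

\begin{proof}
Let $m=|R\cap M_i|$. It suffices to show that $|R|\le6(m+b)$.

An eligible edge of $R$ lies in $M_i$ or conflicts with some $f\in M_i$. If
$f\notin R$, the two edges meet at a shared cluster of degree $2$. Each edge has
at most two conflicts, so $R$ has at most $3m+b$ eligible edges.

Every other edge of $R$ ends at a hub. Let $d(x)$ be the degree of $x$ in the
forest $R$. Hubs with $d(x)\in\{1,2\}$ are shared, so they account for at most
$2b$ edges. The other hubs account for at most
\[
\sum_{d(x)\ge3}d(x)\;\le\;3\sum_{d(x)\ge3}\bigl(d(x)-2\bigr)\;\le\;3\lambda
\]
edges, where $\lambda$ counts the leaves of those components of $R$ that are not
paths. From each such leaf, walk along $R$ to the first $x$ with $d(x)\ge3$.
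These walks are edge-disjoint. If the leaf is not shared, then it is a leaf of
$F_i$, so its edge lies in $M_i$ or conflicts with an edge of $M_i$. That edge is
on the walk, since the walk cannot end at a cluster of degree $2$. Hence
$\lambda\le m+b$, and $|R|\le(3m+b)+2b+3(m+b)=6(m+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Lemma~\ref{lem:shrink} with $R=E_i$ gives $|E_{i+1}|\le\frac56|E_i|$. So the
height is $O(\log n)$ and $\sum_i|E_i|\le6n$. Level $i$ has $2|E_i|$ half-edges.
Level $i+1$ has at most $2|E_i|$ nodes, since each has a child of positive
degree. The number of nodes and the space are therefore $O(n)$.

For the diameter we argue as in~\cite{UFO}. The edges of a path of $F_{i+1}$ lie
on a leaf-to-leaf path $P$ of $F_i$. The end edges of $P$ are eligible, so $M_i$
contains one of its first two edges and one of its last two. Thus $P$ loses an
edge, and it loses two if it has at least four. A positive diameter therefore
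drops by at least $1$ in a round, and a diameter of $4$ or more drops by at
least $2$. For $D\le3$ the height is at most $D\le\lceil D/2\rceil+1$, and the
bound for larger $D$ follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:affected}}\label{app:affected}

\begin{lemma}\label{lem:centered}
In a centered contraction, contract any set of eligible edges, with conflicts
allowed. The result is centered, and each of its hubs contains a former hub with
the same center.
\end{lemma}

\begin{proof}
Consider the clusters that merge into one new cluster. If none is a hub, they
form a path, and at most two edges leave it. If one is a hub, then the others
are leaves adjacent to it, so every edge that leaves does so from its center.
\end{proof}

By induction, $F_i$ and $F'_i$ are centered, and each of their hubs is named
after its center. The next lemma takes the place of the frontier analysis. It
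holds for any two UFO trees and does not use the update rule.

\begin{lemma}\label{lem:overlay}
Every overlay $Q_i$ is centered.
\end{lemma}

\begin{proof}
The blocks of $Q_0$ are single vertices. Suppose that $Q_i$ is centered. By
Lemma~\ref{lem:centered}, it suffices to show that an edge $uv\in L_i$ that is
ineligible in $Q_i$ lies in neither $M_i$ nor $M'_i$.

Say that the block of $u$ is a hub and the block of $v$ is not a leaf. Then $u$
is a center, so it is incident to at least three edges of $L_i\subseteq E_i$,
and its cluster in $F_i$ is a hub. Also, some path of $G\subseteq F$ starts at
$v$, avoids $uv$, and ends with an edge of $L_i\subseteq E_i$. The first edge of
$E_i$ on this path is a second edge at the cluster of $v$ in $F_i$. So $uv$ is
ineligible in $F_i$, and by symmetry in $F'_i$.
\end{proof}

Let $B_i$ be the set of edges of $Q_i$ at marked blocks of degree at most $2$,
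so that $|B_i|\le4k$. Call an edge \defn{disputed} at level $i$ if it lies in
$W_i=L_i\cap(M_i\sd M'_i)$.

\begin{lemma}\label{lem:agree}
Under rule~\eqref{eq:rule}, the following hold at every level $i$.
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item Every unmarked block is a cluster of both $F_i$ and $F'_i$, with the same
name in both.
\item Every edge of $L_i\setminus B_i$ is unaffected.
\item Every disputed edge lies in $B_i$, or meets a disputed edge of $B_i$ at an
unmarked block of degree~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
No updated edge touches an unmarked block. So the same edges leave it in $F$,
$F'$, and $G$, and all of them lie in $L_i$. Statement (a) is clear at level
$0$. We assume (a) at level $i$, and prove (b) and (c) at level $i$ and then (a)
at level $i+1$.

(b) An endpoint of an edge of $L_i\setminus B_i$ lies in an unmarked block or in
a hub of $Q_i$. In the first case, (a) shows that its old and new clusters have
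the same name and the same half-edges. In the second case, it is incident to at
least three edges of $L_i$ by Lemma~\ref{lem:overlay}. It is then the center,
and so the name, of a hub in both $F_i$ and $F'_i$.

(c) Let $e\in W_i\setminus B_i$. It is unaffected by (b), so \eqref{eq:rule}
gives $e\in M'_i\setminus M_i$. Thus $e$ is eligible in $F'_i$, hence in $F_i$,
and it meets some $f\in M_i$ at a cluster of degree $2$ in $F_i$. This cluster
is not a hub, so by the proof of (b) it is an unmarked block. Hence $f\in L_i$,
and $f$ conflicts with $e$ in $F'_i$ as well. Therefore $f\notin M'_i$, and $f$
is disputed. By~\eqref{eq:rule} it is affected, and by (b) it lies in $B_i$.

(a) All disputed edges are contracted in $Q_{i+1}$, so by (c) each of them ends
up inside a marked block. An unmarked block of $Q_{i+1}$ therefore consists of
unmarked blocks of $Q_i$ joined by edges of $M_i\cap M'_i$. The edges that leave
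it lie in $E_{i+1}\cap E'_{i+1}$. So it is a cluster of both $F_{i+1}$ and
$F'_{i+1}$. Its children, with their names and degrees, are the same in both
trees, and hence so is its name.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affected}]
Let $R=E_i\setminus L_i$ and $R'=E'_i\setminus L_i$, and let
$s_i=|E_i\sd E'_i|=|R|+|R'|$. Then
\[
E_{i+1}\sd E'_{i+1}=(R\setminus M_i)\cup(R'\setminus M'_i)\cup W_i .
\]
An edge of $B_i$ has at most one unmarked end, so $|W_i|\le2|B_i|\le8k$ by
Lemma~\ref{lem:agree}(c).

We apply Lemma~\ref{lem:shrink} to $R$. A shared cluster contains an endpoint of
an edge of $L_i$, that is, a boundary vertex of a block. This block is marked.
Otherwise it would equal the cluster by Lemma~\ref{lem:agree}(a), and the
cluster would have no edge in $R$. By Lemma~\ref{lem:overlay}, the marked blocks
have at most $4k$ boundary vertices, so $b\le4k$. The same holds for $R'$ in
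$F'_i$. Hence
\[
s_{i+1}\le\tfrac56s_i+4k+4k+8k .
\]
Since $s_0=k$, induction gives $s_i\le96k$. By Lemma~\ref{lem:agree}(b),
$|A_i|\le s_i+|B_i|\le100k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:cost}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:update} produces a UFO tree of $F'$ that
satisfies~\eqref{eq:rule}.
\end{lemma}

\begin{proof}
Suppose that the levels below $i$ have been updated and that $\Delta_i$ is
correct, as is true for $i=0$. Then line~\ref{l:move} produces $F'_i$ and $A_i$.
We check that each of the next three lines looks far enough.

Line~\ref{l:merge} produces a conflict-free set of eligible edges that contains
$M_i\setminus A_i$ and cannot be extended within $N(A_i)$. Let $e\notin N(A_i)$
be eligible in $F'_i$. Then $e$ and the edges that conflict with it are
unaffected. One of them is in $M_i$, by the maximality of $M_i$, and it has been
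kept. So $M'_i$ is a merge set.

For line~\ref{l:parent}, take a node with no old or new edge in $N(A_i)$. All of
its edges are unaffected and keep their bits. So it has the same neighbors in
both trees, and neither it nor a neighbor starts or stops being a hub. Its
leader, if any, is unchanged, and so is its parent.

For line~\ref{l:next}, take an edge outside $N(N(A_i))$. It is unaffected and
keeps its bit. Each of its ends is either a hub in both trees, or has the same
one or two edges in both, none of them in $N(A_i)$. In either case that end
keeps its parent. So the edge has no half-edge in $\Delta_{i+1}$, and
$\Delta_{i+1}$ is computed correctly.

Finally, if $\Delta_i=\emptyset$ then $A_i=\emptyset$, and this iteration and all
later ones would change nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|\Delta_i|\le2|A_i|$ and $|N(N(A_i))|\le9|A_i|$. So iteration $i$, as
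described in Section~\ref{sec:parallel}, makes $O(1)$ calls to the primitives,
each on $O(|A_i|)$ items. Locating a deleted edge of $M_j$ takes $O(j+1)$ steps,
and that edge belongs to each of $A_0,\dots,A_j$. The expected work is therefore
$O(\sum_i|A_i|)$.

Let $t$ be the first level with $\min\{|E_t|,|E'_t|\}\le k$. By
Theorem~\ref{thm:height}, we have $t\le\lceil\log_{6/5}(1+n/k)\rceil$ and
$t\le\lceil D/2\rceil+1$, where $D$ is the diameter of either forest. By
Theorem~\ref{thm:affected}, $|E_t|+|E'_t|\le98k$. We use
Theorem~\ref{thm:affected} below level $t$, and $A_i\subseteq E_i\cup E'_i$ from
level $t$ on. Since $k<2n$, this gives
\[
\sum_i|A_i|\;\le\;100kt+98k\sum_{r\ge0}(5/6)^r
\;=\;O\bigl(\min\{k\log(1+n/k),\,kD\}\bigr).
\]
When $k=1$, every call is on $O(1)$ items and can be done by brute force. This
gives the sequential bound, deterministically and in the worst case.

It remains to bound the depth. Line~\ref{l:init} and the final freeing of
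records take $O(\log n)$ depth. The loop stops at the latest when $E_i$ and
$E'_i$ are both empty, so it makes $O(\log n)$ calls, each on $O(k)$ items and
each with fresh random bits. Calls on fewer than two items take constant depth.
For any other call and any $c\ge1$, the depth is $O(c\log k)$ except with
probability $2^{-c}$, whatever happened earlier. The total depth is thus
stochastically dominated by $O(\log k)$ times a sum of $O(\log n)$ independent
geometric variables with parameter $1/2$. By a Chernoff bound this sum is
$O(\log n)$ whp, so the depth is $O(\log n\log k)$ whp.
\end{proof}

\end{document}
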